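\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\adj}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\crit}{_{\lambda_c}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\nn}{\mathsf n}
\newcommand{\abs}[1]{\lvert#1\rvert}
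\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}

\title{Connection probability and the random walk Green function\\
in high-dimensional continuum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critical random connection model on $\Rd$, either with $d$ large or with $d>6$
and a spread-out adjacency function. Under the hypotheses of the lace expansion alone, which ask
for no moment beyond the second, we prove that the connection probability is bounded above and
below by multiples of the Green function of the underlying random walk. We then find a necessary
and sufficient condition for the $\abs x^{-(d-2)}$ asymptotics, which Dickson and Liu proved for
large $d$ under a moment condition of order $d-2$. For rotationally invariant, rapidly decaying
models such as the Gilbert disk model, we improve the relative error from $o(1)$ to
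$O(\abs x^{-(d-6)})$. The comparison with random walk also holds for long-range models.
The proof bounds lace expansion diagrams by means of minimal spanning trees.
\end{abstract}

\section{Introduction and results}

In the random connection model \cite{Penr91}, each pair $x,y$ of points of a Poisson process of
intensity $\lam$ on $\Rd$ is joined by an edge with probability $\adj(x-y)$. Above six dimensions,
long connections at the critical intensity $\lam_c$ are predicted to behave like paths of a random
walk with step density proportional to $\adj$. The usual way to express this is that the exponent
$\eta$ in
\begin{equation}\label{eq:eta}
\mathbb P\crit(0\leftrightarrow x)\approx \abs x^{-(d-2+\eta)}
\end{equation}
vanishes. Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM} derived a lace expansion for
the model. For $\adj$ of finite variance, they proved the infrared bound and the triangle condition
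when $d$ is large, and when $d>6$ and $\adj$ is sufficiently spread out. Dickson and Liu \cite{DL}
then proved \eqref{eq:eta} with $\eta=0$, as an asymptotic formula, for large $d$. They use the
deconvolution theorem of \cite{Liu24}, and their additional hypotheses include
\begin{equation}\label{eq:DL}
\abs x^{2+\eps}\adj\in L^1,\qquad
\abs x^{d-2}\adj\in L^p\cap L^2\ \text{ for some }1\le p<\tfrac d4,\qquad
\adj(x)=o(\abs x^{2-d}).
\end{equation}
Their argument requires $d>8$, also for spread-out models, and gives no rate of convergence.

On $\Zd$, the asymptotic formula goes back to \cite{HHS03,Hara08}, and it holds for
nearest-neighbour percolation when $d\ge11$ \cite{FH17}. Liu and Slade \cite{LS24} obtained the
relative error $O(\abs x^{-2+\eps})$. For recent work on finite-range lattice models, see
\cite{BR26,DMPS26,LS26}. Lattice models with couplings comparable to a power of $\abs x$ are treated
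in \cite{CS15,Hut24,Liu25}. In particular, Liu \cite{Liu25} identifies the two-point function of
spread-out long-range models with that of a perturbed random walk, using a pointwise lower bound
on the coupling. All these results impose decay or regularity on the coupling.

Some such condition is needed for \eqref{eq:eta}, because in high dimensions the Green function of
a walk with finite variance need not decay like $\abs x^{2-d}$. We show that this is the only
obstruction. The critical connection probability is comparable to the Green function at every
point, however irregular the Green function is, and it obeys the asymptotic formula exactly when
the Green function does.

From the lace expansion we use only results of \cite{HHLM}. The two main steps are a pointwise
bound on the lace function by a mixture of convolution powers, and a deconvolution theorem adapted
to such bounds. The first orders the lines of a diagram by scale, as in Hepp's power counting
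\cite{Hepp66}. The second uses truncation and exponential tilting, as in the Fuk--Nagaev
inequalities \cite{FN71}. The idea of comparing to a walk chosen to fit the model is taken from
\cite{Liu24,Liu25}.

\medskip\noindent
{\bf Notation.}
We write $f\lesssim g$ if $f\le Cg$ everywhere, $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\sim g$
if $f/g\to1$ as $\abs x\to\infty$. Unless stated otherwise, constants may depend on $d$ and on the
kernels involved. We set $\jap x=1\vee\abs x$ and $\hat f(k)=\int f(x)e^{ik\cdot x}\dd x$, and
$\norm f_\infty$ is the supremum of $\abs f$. With $\delta=f^{*0}$ the Dirac mass,
\[
f_{\le r}=f\one_{\{\abs x\le r\}},\qquad f_{>r}=f\one_{\{\abs x>r\}},\qquad
\exp_*(f)=\sum_{m\ge0}\frac{f^{*m}}{m!}.
\]

\subsection{The model and main results}

Let $\adj:\Rd\to[0,1]$ be even. We choose the unit of length so that $\int\adj=1$. Add the points
$0$ and $x$ to a Poisson process of intensity $\lam$, and join each pair $y,z$ independently with
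probability $\adj(y-z)$. The \emph{two-point function} $\tau_\lam(x)$ is the probability that $0$ and
$x$ are connected in the resulting graph, and $\lam_c$ is the threshold for the existence of an
infinite component. The \emph{Green function} of the walk is
\[
G_\adj=\sum_{m\ge1}\adj^{*m}.
\]

\begin{assumption}\label{ass}
Let $\alpha\in(0,2]$ and $d>3\alpha$, and suppose that
\begin{equation}\label{eq:alpha}
1-\hat\adj(k)\lesssim\abs k^\alpha .
\end{equation}
We assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item \emph{(High dimension)}
We have $\alpha=2$, and $\adj=\adj_d$ belongs to a sequence such that
$1-\hat\adj(k)\ge c(\abs k^2\wedge1)$ with $c>0$ independent of $d$, and
\[
\norm{\adj^{*3}}_\infty+\sup_{\abs x\ge\eps_d}\adj^{*2}(x)\to0\qquad(d\to\infty)
\]
for some $\eps_d\ge0$ smaller than the radius of the ball of unit volume. The dimension is
sufficiently large.
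\item \emph{(Spread-out)}
The function $\adj=\adj_L$ belongs to a family such that $\norm\adj_\infty\le CL^{-d}$ and
$1-\hat\adj(k)\ge c((L\abs k)^\alpha\wedge1)$, with $c,C>0$ independent of $L$. The parameter $L$ is
sufficiently large.
\end{enumerate}
\end{assumption}

For $\alpha=2$, \eqref{eq:alpha} says that $\adj$ has finite variance, and the two cases are the
hypotheses (H1) and (H2) of \cite{HHLM}. For $\alpha<2$, \eqref{eq:alpha} says that
$\norm{\adj_{>r}}_1=O(r^{-\alpha})$, and case (ii) falls under their hypothesis (H3).

\begin{theorem}\label{thm:comp}
Under Assumption~\ref{ass}, there are constants $c,C>0$ such that
\begin{equation}
c\,G_\adj(x)\le\tau\crit(x)\le C\,G_\adj(x)\qquad(x\in\Rd).
\end{equation}
If $\alpha<2$ and $\adj(x)=o(\abs x^{\alpha-d})$, then moreover $\tau\crit\sim\lam_c^{-2}G_\adj$.
\end{theorem}

For a positive-definite matrix $S$, the Green function of Brownian motion with covariance $S$ is
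\[
\cN_S(x)=\frac{a_d}{\sqrt{\det S}}\,\frac1{(x\cdot S^{-1}x)^{(d-2)/2}},
\qquad a_d=\frac{\Gamma(\frac{d-2}2)}{2\pi^{d/2}} .
\]

\begin{theorem}\label{thm:iff}
Under Assumption~\ref{ass} with $\alpha=2$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\lam_c\tau\crit\sim\cN_S$ for some positive-definite matrix $S$;
\item $G_\adj\sim\cN_{\Sigma_\adj}$, where $\Sigma_\adj$ is the covariance matrix of $\adj$;
\item as $\abs x\to\infty$,
\begin{equation}\label{eq:K}
\cK_\adj(x):=\adj(x)+\int_{\abs y\le\abs x/2}\frac{\adj(x-y)}{\jap y^{d-4}}\dd y=o(\abs x^{2-d}).
\end{equation}
\end{enumerate}
When they hold, $S$ is the matrix $\Sigma$ defined in \eqref{eq:Sigma}.
\end{theorem}

\begin{remark}
By H\"older's inequality, \eqref{eq:DL} implies \eqref{eq:K}. If $\adj$ is rotationally invariant,
superharmonicity of $\abs x^{4-d}$ bounds the integral in \eqref{eq:K} by
$\abs x^{4-d}\norm{\adj_{>\abs x/2}}_1=o(\abs x^{2-d})$. In that case (c) is just
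$\adj(x)=o(\abs x^{2-d})$, which is automatic if $\adj$ is non-increasing in $\abs x$.
In general the integral cannot be omitted. Let $\adj=L^{-d}h(\cdot/L)$, where, outside a compact set,
$h$ equals $j^{-1}2^{-j(d-2)}$ on the balls of radius $j$ about $\pm2^je_1$ and vanishes elsewhere.
Then $\adj=o(\abs x^{2-d})$ and all moments of order less than $d-2$ are finite, but (c) fails.

The matrix in \cite{DL,Liu24} is taken to be diagonal. Evenness does not force the off-diagonal
entries of $\Sigma$ to vanish, as one sees by composing a rotationally invariant $\adj$ with a shear.
Those statements should therefore be read in coordinates that diagonalise $\Sigma$.
\end{remark}

Our last result covers the Gilbert disk model and the Gaussian model.

\begin{theorem}\label{thm:error}
Under Assumption~\ref{ass} with $\alpha=2$, suppose that $\adj$ is rotationally invariant and that
$\abs x^{2d}\adj(x)$ is bounded and integrable. Then $\Sigma=\sigma^2\,\mathrm{Id}$ for some
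$\sigma>0$, and
\begin{equation}
\tau\crit(x)=\frac{a_d}{\lam_c\sigma^2\abs x^{d-2}}
\Bigl[1+O\bigl(\abs x^{-(d-6)}\bigr)\Bigr]\qquad(\abs x\to\infty).
\end{equation}
\end{theorem}

\begin{remark}
We expect the exponent $d-6$ to be sharp, but we do not prove a lower bound on the error.
Convergence of the lace expansion is an input to our proofs, so the conjecture that the Gilbert
model has $\eta=0$ for every $d>6$ remains open. We also do not treat the borderline case
$\adj(x)\asymp\jap x^{-d-2}$.
\end{remark}

\subsection{Strategy of proof}

From now on Assumption~\ref{ass} is in force, and we write $\lam=\lam_c$, $\tau=\tau\crit$ and
$\nu=d/\alpha>3$. We use the following facts from
\cite[Theorems~1.2 and~1.3, Observation~4.3, Corollaries~5.3 and~6.1]{HHLM}. First,
\begin{equation}\label{eq:in1}
1\le\lam\le\tfrac32,\qquad
\triangle:=\lam^2\norm{\tau^{*3}}_\infty\le2^{-14},\qquad
\adj\le\tau\le\adj+\lam\adj*\tau .
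\end{equation}
Second, there is an even, bounded, integrable \emph{lace function} $\Pi$ such that, with
$J=\lam(\adj+\Pi)$,
\begin{equation}\label{eq:in2}
\lam\tau=J+J*\lam\tau,\qquad \hat J(0)=1,\qquad
\int(1-\cos k\cdot x)\abs{\Pi(x)}\dd x\le\tfrac12(1-\hat\adj(k)).
\end{equation}
Third, $\Pi$ obeys the diagrammatic bound \eqref{eq:in3} below. The numerical bounds hold because
$d$ or $L$ is large. Estimates stated in \cite{HHLM} for subcritical intensities extend to $\lam_c$ by
pointwise convergence of the lace function and Fatou's lemma, as in \cite[Section~2.2]{DL}.
It follows from \eqref{eq:in1} that
\begin{equation}\label{eq:bubble}
\lam\norm{\tau*\tau}_\infty\le\lam+\triangle\le2 .
\end{equation}

\begin{definition}
An even, bounded, integrable function $F:\Rd\to\R$ is \emph{admissible} if $\hat F(0)\ge1$ and
\[
\hat F(0)-\hat F(k)\gtrsim\abs k^\alpha\wedge1,\qquad
\int(1-\cos k\cdot x)\abs{F(x)}\dd x\lesssim\abs k^\alpha .
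\]
For such $F$ we set
\[
p_t^F=e^{-t\hat F(0)}\bigl(\exp_*(tF)-\delta\bigr),\qquad G_F=\int_0^\infty p_t^F\dd t .
\]
An \emph{admissible density} is an admissible probability density. If $Q$ is one, then for any
function $F$ we define
\[
[F]_Q=\inf\Bigl\{\sum_{m\ge1}ma_m:\ a_m\ge0,\ \abs F\le\sum_{m\ge1}a_mQ^{*m}\Bigr\}.
\]
\end{definition}

The integral defining $G_F$ converges absolutely by Lemma~\ref{lem:tilt}. For a probability density
it equals $\sum_{m\ge1}F^{*m}$, and $G_{\lam\adj}=\lam^{-1}G_\adj$.

Both $\adj$ and $J$ are admissible. Since $\tau\in L^2$ by \eqref{eq:bubble}, we get
$\lam\hat\tau=\hat J/(1-\hat J)$ from \eqref{eq:in2}. The continuous function $\lam\tau-J=J*\lam\tau$ is
thus the inverse Fourier transform of the integrable function
$\hat J^2/(1-\hat J)=\int_0^\infty e^{-t}(e^{t\hat J}-1-t\hat J)\dd t$. The integrand is non-negative,
so Fubini's theorem gives
\begin{equation}\label{eq:GJ}
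\lam\tau=G_J .
\end{equation}
When $\alpha=2$, admissibility of $J$ also shows that the matrix
\begin{equation}\label{eq:Sigma}
\Sigma=\Bigl(\int x_ix_jJ(x)\dd x\Bigr)_{1\le i,j\le d}
\end{equation}
is finite and positive definite.

Theorems~\ref{thm:comp} and~\ref{thm:iff} follow from three propositions. In the first, it is
essential that $K$ can be arbitrarily large.

\begin{proposition}[Diagrammatic estimate]\label{prop:diagram}
Let $Q$ be an admissible density such that $\adj\le KQ$ and $\tau\le KG_Q$ for some $K<\infty$.
Then there are $a_m\ge0$ with
\begin{equation}\label{eq:am}
\abs\Pi\le\sum_{m\ge1}a_mQ^{*m},\qquad \sum_{m\ge t}a_m\lesssim t^{2-\nu}\quad(t\ge1).
\end{equation}
In particular, $[\Pi]_Q<\infty$. Moreover, $[\Pi_{>R}]_Q\to0$ as $R\to\infty$.
\end{proposition}

\begin{proposition}[Deconvolution]\label{prop:deconv}
Let $F,F'$ be admissible, and let $Q$ be an admissible density.
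\begin{enumerate}[label=(\roman*)]
\item If $[F]_Q<\infty$, then $\abs{G_F}\lesssim G_Q$.
\item If $Q\le\adj+W$, where $W\ge0$ is bounded and $[W_{>R}]_Q\to0$ as $R\to\infty$, then
$G_Q\lesssim G_\adj$.
\item Suppose that $[F]_\adj,[F']_\adj<\infty$ and that $[(F-F')_{>R}]_\adj\to0$ as $R\to\infty$.
If $\alpha=2$, suppose also that $F$ and $F'$ have the same matrix of second moments. Then
$\abs{G_F-G_{F'}}\le\sum_{m\ge1}\eps_m\adj^{*m}$ for some sequence $\eps_m\to0$.
\end{enumerate}
\end{proposition}

The third proposition concerns ordinary random walks. It expresses the familiar effect of a single
long step on the Green function; see \cite{Wil68,Uch98,CD19} for related results.

\begin{proposition}\label{prop:walk}
Let $\alpha=2$, and let $D$ be an admissible density with covariance matrix $S$. Then
$G_D\sim\cN_S$ if and only if $\cK_D(x)=o(\abs x^{2-d})$.
\end{proposition}

We also use two standard facts, proved in Lemma~\ref{lem:powers}: for an admissible density $Q$,
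we have $G_Q\gtrsim\jap x^{\alpha-d}$, and $[F]_Q<\infty$ for bounded $F$ of compact support.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
\emph{Upper bound.}
We first compare to a walk whose steps include the lace function. The density
$Q=(\adj+\abs\Pi)/(1+\norm\Pi_1)$ is admissible and $\abs J\lesssim Q$, so $\tau\lesssim G_Q$ by
\eqref{eq:GJ} and Proposition~\ref{prop:deconv}(i). Proposition~\ref{prop:diagram} gives
$[\Pi_{>R}]_Q\to0$. Proposition~\ref{prop:deconv}(ii) with $W=\abs\Pi$ then gives
$\tau\lesssim G_Q\lesssim G_\adj$.

We may now apply Proposition~\ref{prop:diagram} again, with $Q=\adj$, to get
\begin{equation}\label{eq:Piphi}
[\Pi]_\adj<\infty,\qquad \lim_{R\to\infty}[\Pi_{>R}]_\adj=0 .
\end{equation}

\emph{Approximation by a walk.}
If $\alpha<2$, let $D=\lam\adj$. If $\alpha=2$, take $R$ so large that $\lam\norm{\adj_{>R}}_1<1$ and
$\Sigma-\lam\int xx^{\mathsf T}\adj_{>R}(x)\dd x$ is positive definite. Then add to $\lam\adj_{>R}$ a
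multiple of the indicator of a centred ellipsoid, chosen so that the sum $D$ is a probability
density with covariance $\Sigma$. In both cases $D$ is admissible and equals $\lam\adj$ outside a ball.
Also $G_D\asymp G_\adj$; for $\alpha=2$ this follows by using Proposition~\ref{prop:deconv}(i) in both
directions. By \eqref{eq:GJ}, \eqref{eq:Piphi} and Proposition~\ref{prop:deconv}(iii),
\begin{equation}\label{eq:master}
\abs{\lam\tau-G_D}\le\sum_{m\ge1}\eps_m\adj^{*m},\qquad\eps_m\to0 .
\end{equation}

\emph{Lower bound.}
We claim that $\adj^{*m}\le C_m\tau$ for each $m$. This is clear if $m=1$ or $x=0$. Otherwise, colour
the Poisson points independently and uniformly with colours $1,\dots,m-1$, and put
$\mu=\lam/(m-1)$. Let $X$ count the $m$-step paths from $0$ to $x$ whose $i$-th interior vertex has
colour $i$. The Mecke equation gives $\E X=\mu^{m-1}\adj^{*m}(x)$. Given one such path, a second one
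shares some of its vertices, and each maximal run of $j$ new vertices contributes at most
$\mu^j\norm{\adj^{*(j+1)}}_\infty\le\mu^j$. Hence $\E X^2\le(1+\mu)^{m-1}\E X$, and the claim follows
from $\tau(x)\ge(\E X)^2/\E X^2$. Using the claim for finitely many terms of \eqref{eq:master}, we get
\[
G_\adj\le CG_D\le C\lam\tau+C\sum_{m\ge1}\eps_m\adj^{*m}\le C'\tau+\tfrac12G_\adj ,
\]
which is the lower bound.

\emph{Asymptotics.}
Suppose $\adj=o(\abs x^{\alpha-d})$. Then
$\adj^{*m}(x)\le m\sup_{\abs y\ge\abs x/m}\adj(y)=o(G_\adj(x))$ for each $m$, so the sum in
\eqref{eq:master} is $o(G_\adj)=o(G_D)$. Thus, for all $\alpha\in(0,2]$,
\begin{equation}\label{eq:sim}
\adj(x)=o(\abs x^{\alpha-d})\quad\Longrightarrow\quad\lam\tau\sim G_D .
\end{equation}
For $\alpha<2$ we have $G_D=\lam^{-1}G_\adj$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Proposition~\ref{prop:walk} shows that (b) and (c) are equivalent. With $D$ as above,
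$\cK_D(x)=\lam\cK_\adj(x)$ for large $\abs x$, so (c) is also equivalent to $G_D\sim\cN_\Sigma$.
By \eqref{eq:sim}, (c) implies (a) with $S=\Sigma$.

Conversely, assume (a). As $R\to\infty$, $R^{d-2}\lam\tau(R\,\cdot)$ converges to $\cN_S$ as a tempered
distribution. Its Fourier transform $R^{-2}\lam\hat\tau(k/R)$ is $O(1+\abs k^{-2})$ and converges
to $2/(k\cdot\Sigma k)$. Hence $S=\Sigma$. By \eqref{eq:sim}, it only remains to show that
$\adj=o(\tau)$. For $\abs x>R$, we drop the non-negative term $\lam\adj_{>R}*\tau$ from \eqref{eq:in2}
to get
\[
\tau\ge\adj+J_{\le R}*\tau-\abs{\Pi_{>R}}*(\delta+\lam\tau).
\]
Since $\adj^{*m}*(\delta+G_\adj)\le G_\adj$ for $m\ge1$, Theorem~\ref{thm:comp} bounds the last term by
$C[\Pi_{>R}]_\adj\,\tau$. By (a), $(J_{\le R}*\tau)/\tau\to\int J_{\le R}$. Therefore
\[
\limsup_{\abs x\to\infty}\frac{\adj(x)}{\tau(x)}\le1-\int J_{\le R}+C[\Pi_{>R}]_\adj ,
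\]
and the right-hand side vanishes as $R\to\infty$.
\end{proof}

\subsection{Organisation}

Section~\ref{sec:walk} proves Propositions~\ref{prop:deconv} and~\ref{prop:walk}, and involves no
percolation. Section~\ref{sec:diagram} proves Proposition~\ref{prop:diagram}; from
Section~\ref{sec:walk} it uses only Lemma~\ref{lem:powers}. Theorem~\ref{thm:error} is deduced from
\eqref{eq:am} in Section~\ref{sec:error}.

\section{Random walk estimates}\label{sec:walk}

\subsection{Convolution powers}

Averaging over a Gaussian vector $k$ with covariance $r^{-2}\,\mathrm{Id}$ shows that
\begin{equation}\label{eq:tail}
\int(1-\cos k\cdot x)\abs{F(x)}\dd x\le A\abs k^\alpha\ \ \forall k
\quad\Longrightarrow\quad
\int\Bigl(1\wedge\frac{\abs x^2}{r^2}\Bigr)\abs{F(x)}\dd x\le\frac{C_dA}{r^\alpha}\ \ \forall r>0 .
\end{equation}
Let $Q$ be an admissible density. Since $1-\hat Q^m\le m(1-\hat Q)$, every $F$ satisfies
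\begin{equation}\label{eq:bracket}
\int(1-\cos k\cdot x)\abs{F(x)}\dd x\le C_Q[F]_Q\abs k^\alpha,\qquad
\norm F_1+\norm F_\infty\le C_Q[F]_Q .
\end{equation}

\begin{lemma}\label{lem:powers}
Let $Q$ be an admissible density. Then $\norm{Q^{*m}}_\infty\lesssim m^{-\nu}$ for $m\ge1$. There is
$b\ge1$ such that, with $\nn(\rho)=2\lceil b\rho^\alpha\rceil$,
\begin{equation}\label{eq:ball}
\one_{\{\abs x\le\rho\}}\lesssim\rho^d\,Q^{*\nn(\rho)}(x)\qquad(\rho\ge1).
\end{equation}
In particular, $\jap x^{\alpha-d}\lesssim G_Q\lesssim1$, and $[F]_Q<\infty$ if $F$ is bounded with compact
support.
\end{lemma}

\begin{proof}
The function $\hat Q$ is continuous, exceeds $-1$ and vanishes at infinity, so
$\abs{\hat Q(k)}\le1-c(\abs k^\alpha\wedge1)$. Also $\hat Q\in L^2$. Fourier inversion gives the first
claim for $m\ge2$, and $Q$ itself is bounded. For even $m$ we have $\hat Q^m\ge0$, and Fourier
inversion gives
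\[
Q^{*m}(0)\ge cm^{-\nu},\qquad
Q^{*m}(0)-Q^{*m}(x)\le C\abs x^2m^{-\nu-2/\alpha}+Ce^{-cm}.
\]
This proves \eqref{eq:ball} for large $b$. The lower bound on $G_Q$ follows by summing over the values
of $\nn(\rho)$ with $\jap x\le\rho\le2\jap x$.
\end{proof}

\subsection{A majorant for the heat kernel}

In the rest of this section, $r=(1+t)^{1/\alpha}$. Let $E_\rho(x)=\rho^{-d}e^{-\abs x/\rho}$, and for
$F\ge0$ define
\[
M_t[F]=E_r*\exp_*(r^\alpha F_{>r})+e^{-t/2}\bigl(\exp_*(tF_{>r})-\delta\bigr).
\]
This is increasing in $F$. For admissible $F$, we separate short and long steps by writing
\begin{equation}\label{eq:split}
p_t^F=q_t^F*\exp_*(tF_{>r})+e^{-t\hat F(0)}\bigl(\exp_*(tF_{>r})-\delta\bigr),
\end{equation}
where $q_t^F=e^{-t\hat F(0)}(\exp_*(tF_{\le r})-\delta)$.

\begin{lemma}\label{lem:tilt}
Let $F,F'$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item Uniformly in $t\ge0$, $\abs{q_t^F(x)}\lesssim r^{-d}e^{-2\abs x/r}$. Consequently,
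$\abs{p_t^F}\lesssim M_t[\abs F]\lesssim r^{-d}$.
\item Let $\Delta=F-F'$. If $\hat\Delta(0)-\hat\Delta(k)=o(\abs k^\alpha)$ as $k\to0$ and
$\norm{\Delta_{>r}}_1=o(r^{-\alpha})$, then $\abs{q_t^F-q_t^{F'}}\le o(1)E_r$ as $t\to\infty$, uniformly
in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\abs\mu\le2/r$ and $f(x)=e^{\mu\cdot x}F_{\le r}(x)$, so that $\abs f\le e^2\abs F$. By evenness
and \eqref{eq:tail},
\[
\operatorname{Re}\hat f(k)=\int F_{\le r}(x)\cosh(\mu\cdot x)\cos(k\cdot x)\dd x
\le\hat F(k)+Cr^{-\alpha}.
\]
Tilting commutes with convolution, so
\begin{equation}\label{eq:fourier}
e^{\mu\cdot x}q_t^F(x)=te^{-t\hat F(0)}f(x)
+\int e^{-t\hat F(0)}\bigl(e^{t\hat f(k)}-1-t\hat f(k)\bigr)e^{-ik\cdot x}\frac{\dd k}{(2\pi)^d}.
\end{equation}
For $\abs k>1$, the inequality $\abs{e^z-1-z}\le\abs z^2(1\vee e^{\operatorname{Re}z})$ bounds the
integrand by $Ct^2e^{-ct}\abs{\hat f}^2$, and $\norm f_2\le e^2\norm F_2$. Up to an error $O(e^{-c't})$,
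the right-hand side of \eqref{eq:fourier} therefore equals
\begin{equation}\label{eq:low}
\int_{\abs k\le1}e^{-t(\hat F(0)-\hat f(k))}e^{-ik\cdot x}\frac{\dd k}{(2\pi)^d}.
\end{equation}
This integrand is $O(e^{-ct\abs k^\alpha})$, so \eqref{eq:fourier} is $O(r^{-d})$. Take $\mu$ of length
$2/r$ in the direction of $x$. The remaining bounds follow from \eqref{eq:split} and
$r^\alpha\norm{F_{>r}}_1\lesssim1$.

(ii) Take $\mu=0$ and replace $k$ by $k/r$ in \eqref{eq:low}. The exponents for $F$ and $F'$ differ by
at most $t\abs{\hat\Delta(0)-\hat\Delta(k/r)}+t\norm{\Delta_{>r}}_1$, which tends to zero for fixed $k$.
By dominated convergence, $\norm{q_t^F-q_t^{F'}}_\infty=o(r^{-d})$. The geometric mean of this bound and
the bound from (i) is $o(1)E_r$.
\end{proof}

The next lemma bounds the majorant by the $Q$-walk observed at a random time.

\begin{lemma}\label{lem:sub}
Let $Q$ be an admissible density and $A<\infty$. There is $C=C(Q,A)$ such that, for every $F\ge0$ with
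$[F]_Q\le A$, there are $u_m(t)\ge0$ with
\[
M_t[F]\le\sum_{m\ge1}u_m(t)Q^{*m},\qquad
\sup_t\sum_{m\ge1}u_m(t)\le C,\qquad \sup_m\int_0^\infty u_m(t)\dd t\le C .
\]
In particular, $\int_0^\infty M_t[F]\dd t\le CG_Q$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $Q$ and $A$. By monotonicity, we may assume that
$F=\sum_ma_mQ^{*m}$ with $\sum_mma_m\le A+1$. Let $(Z_s)_{s\ge0}$ be the compound Poisson process that
jumps by $m$ at rate $a_m$. Then $e^{-s\hat F(0)}\exp_*(sF)=\E\,Q^{*Z_s}$.

For $\rho\ge1$, put $s=\rho^\alpha$ and $\mathcal E_\rho=E_\rho*\exp_*(sF_{>\rho})$. We have
\[
\E\,Q^{*Z_s}=e^{-s\norm{F_{>\rho}}_1}\exp_*(sF_{>\rho})*\pi,
\]
where $\pi$ is the compound Poisson law with jump measure $sF_{\le\rho}$. By
\eqref{eq:tail}--\eqref{eq:bracket}, $s\norm{F_{>\rho}}_1\le C$ and $\pi$ has second moment at most
$C\rho^2$. Hence $E_\rho*\pi\ge E_\rho\int e^{-\abs y/\rho}\pi(\mathrm dy)\ge cE_\rho$, and so
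$\mathcal E_\rho\le CE_\rho*\E\,Q^{*Z_s}$. Since
$E_\rho\le\rho^{-d}\sum_{j\ge1}e^{1-j}\one_{\{\abs x\le j\rho\}}$, \eqref{eq:ball} gives
\begin{equation}\label{eq:sub}
\mathcal E_\rho\le C\sum_{j\ge1}j^de^{-j}\,\E\,Q^{*(\nn(j\rho)+Z_{\rho^\alpha})}.
\end{equation}
The coefficients on the right have bounded sum. The first term of $M_t[F]$ is $\mathcal E_r$. For each
$j$ and each realisation of $Z$, the function $t\mapsto\nn(jr)+Z_{1+t}$ takes any given value on a set
of length at most $1$, because $Z$ is non-decreasing and $\nn(jr)=2\lceil bj^\alpha(1+t)\rceil$. The
first term therefore has a bound of the required form.

For the second term, let $k_0=\lceil(d+1)/\alpha\rceil$ and $\rho_j=2^jr$. Among $k$ steps longer than
$r$, the shortest has length in $(\rho_j,2\rho_j]$ for some $j\ge0$. Since
$F_{\le2\rho}\le C\rho^dE_\rho$, this gives
\[
(F_{>r})^{*k}\le Ck\sum_{j\ge0}\rho_j^d\,E_{\rho_j}*(F_{>\rho_j})^{*(k-1)}.
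\]
For $k>k_0$ we have $t^{k-1}\le2^{-j(d+1)}\rho_j^{\alpha(k-1)}$. It follows that
\[
\exp_*(tF_{>r})-\delta\le\sum_{k=1}^{k_0}t^kF^{*k}+Ctr^d\sum_{j\ge0}2^{-j}\mathcal E_{\rho_j}.
\]
By \eqref{eq:sub}, this is at most a combination of the $Q^{*m}$, $m\ge1$, whose coefficients have sum
bounded by a polynomial in $t$. After multiplication by $e^{-t/2}$, that sum is bounded and
integrable.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:deconv}}

\begin{proof}
Part (i) follows from Lemmas~\ref{lem:tilt}(i) and~\ref{lem:sub}.

(ii) Given $\eps\in(0,1)$, choose $R$ with $[W_{>R}]_Q\le\eps$, and set $Q_0=Q\wedge(\adj+W_{\le R})$.
Then
\[
Q\le Q_0+W_{>R},\qquad [Q_0]_\adj<\infty,\qquad [Q_0+\eps^{-1}W_{>R}]_Q\le2 .
\]
The map $z\mapsto M_t[Q_0+zW_{>R}](x)$ is a power series with non-negative coefficients, so
\[
M_t[Q]\le M_t[Q_0]+\eps M_t[Q_0+\eps^{-1}W_{>R}].
\]
We integrate over $t$ and apply Lemma~\ref{lem:sub}, with the density $\adj$ for the first term and
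$Q$ for the second. By Lemma~\ref{lem:tilt}(i), we get $G_Q\le C_\eps G_\adj+C\eps G_Q$ with $C$
independent of $\eps$. As $G_Q$ is finite, a small $\eps$ gives the result.

(iii) Let $\Delta=F-F'$. By \eqref{eq:tail}--\eqref{eq:bracket},
$r^\alpha\norm{\Delta_{>r}}_1\lesssim[\Delta_{>r}]_\adj\to0$. We also have
$\hat\Delta(0)-\hat\Delta(k)=o(\abs k^\alpha)$. For $\alpha=2$ this is Taylor's theorem, and for
$\alpha<2$ it follows from the bound $C_R\abs k^2+C[\Delta_{>R}]_\adj\abs k^\alpha$. Thus
Lemma~\ref{lem:tilt}(ii) applies.

Choose $R_i\uparrow\infty$ with $[\Delta_{>R_i}]_\adj\le2^{-i}$, and set
$Y=\abs\Delta+\sum_{i\ge1}\abs{\Delta_{>R_i}}$ and $F^\sharp=\abs{F'}+Y$. Then $[F^\sharp]_\adj<\infty$ and
$\abs F,\abs{F'}\le F^\sharp$. For $r\ge R_i$ we have $\abs{\Delta_{>r}}\le Y_{>r}/i$, whence
\[
\abs{\exp_*(tF_{>r})-\exp_*(tF'_{>r})}
\le\exp_*(t\abs{F'_{>r}})*\bigl(\exp_*(tY_{>r}/i)-\delta\bigr)
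\le i^{-1}\exp_*(tF^\sharp_{>r}).
\]
The last term of \eqref{eq:split} is at most $e^{-t/2}M_t[F^\sharp]$ in absolute value, for both $F$ and
$F'$. Together with Lemma~\ref{lem:tilt}, these bounds give
$\abs{p_t^F-p_t^{F'}}\le\eps(t)M_t[F^\sharp]$, where $\eps(t)$ is bounded and tends to zero. Let $u_m$ be
given by Lemma~\ref{lem:sub} for $F^\sharp$ and $\adj$, and put $\eps_m=\int_0^\infty\eps(t)u_m(t)\dd t$.
For every $T$,
\[
\eps_m\le C\int_0^Tu_m(t)\dd t+C\sup_{t>T}\eps(t).
\]
The first term is summable in $m$, so $\eps_m\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:walk}}

\begin{proof}
Write $p_t=p_t^D$, and let $g_t$ be the centred Gaussian density with covariance $tS$. The argument
leading to \eqref{eq:low}, with $f=D$, gives the local limit theorem
$\norm{p_t-g_t}_\infty=o(t^{-d/2})$. Since $\cN_S=\int_0^\infty g_t\dd t$, it follows that $G_D\sim\cN_S$
if and only if
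\begin{equation}\label{eq:small}
\lim_{\eps\to0}\limsup_{\abs x\to\infty}\ \abs x^{d-2}\int_0^{\eps\abs x^2}p_t(x)\dd t=0 .
\end{equation}
We will repeatedly use that $\norm{D_{>R}}_1=o(R^{-2})$.

\emph{Sufficiency.}
Suppose $\cK_D=o(\abs x^{2-d})$. Let $h=\delta+\jap\cdot^{4-d}$ and $\kappa(R)=\norm{D_{>R}*h}_\infty$. The
function $\kappa$ is bounded, and splitting $h$ at radius $R/4$ gives
\[
\kappa(R)\le\sup_{\abs z\ge3R/4}\cK_D(z)+CR^{4-d}\norm{D_{>R}}_1=o(R^{2-d}).
\]
By \eqref{eq:split} and Lemma~\ref{lem:tilt}(i),
\[
p_t\lesssim E_r+\sum_{k\ge1}\frac1{k!}(E_r+e^{-t}\delta)*(tD_{>r})^{*k}.
\]
At the point $x$, the part where the argument of $E_r$ has length at least $\abs x/2$ is
$O(r^{-d}e^{-\abs x/2r})$, and this satisfies \eqref{eq:small}. In the remaining part, one of the $k$
steps is longer than $\abs x/2k$. For each of the other steps we use $tD_{>r}(y)\le\abs y^2D(y)$, a
bound that does not depend on $t$. Since $\int_0^\infty t(E_r+e^{-t}\delta)\dd t\lesssim h$, the integral
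of the remaining part over all $t$ is at most
\[
C\sum_{k\ge1}\frac{(\operatorname{tr}S)^{k-1}}{(k-1)!}\,\kappa\Bigl(\frac{\abs x}{2k}\Bigr).
\]
This is $o(\abs x^{2-d})$ by dominated convergence, so \eqref{eq:small} holds.

\emph{Necessity.}
Let $R=\abs x/2$ and $\tilde p_t=e^{-t}(\exp_*(tD_{\le R})-\delta)$. Counting steps longer than $R$ gives
\[
tD_{>R}*(e^{-t}\delta+\tilde p_t)\le p_t\le\tilde p_t+tD_{>R}*(e^{-t}\delta+p_t).
\]
By the second inequality and the local limit theorem, there are $c,t_0>0$ such that
$\tilde p_t(y)\ge ct^{-d/2}$ when $t_0\vee\abs y^2\le t\le\abs x^2$ and $\abs x$ is large. The first
inequality then gives, for $\eps<1$ and large $\abs x$,
\[
\int_0^{\eps\abs x^2}p_t(x)\dd t
\ge c'\Bigl(D(x)+\int_{\abs y\le\sqrt\eps\abs x/2}D(x-y)\jap y^{4-d}\dd y\Bigr),
\]
with $c'$ independent of $\eps$. The bracket differs from $\cK_D(x)$ by at most
$C_\eps\abs x^{4-d}\norm{D_{>R}}_1=o(\abs x^{2-d})$. Hence \eqref{eq:small} implies
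$\cK_D=o(\abs x^{2-d})$.
\end{proof}

\section{Diagrammatic estimates}\label{sec:diagram}

Proposition~\ref{prop:diagram} is unaffected by a dilation of space, so in this section we choose
the unit of length to make $\lam=1$. By \eqref{eq:in1} and \eqref{eq:bubble}, we then have
\begin{equation}\label{eq:basic}
\tau\le1,\qquad\tau^{*2}\le2,\qquad\tau^{*3}\le\triangle\le2^{-14}.
\end{equation}

\subsection{Ladders}

We recall the bounds of \cite[(4.3) and Proposition~7.2]{HHLM}, in the form given in
\cite[Section~4.1]{DL}. Write $\tau_{uv}=\tau(u-v)$ and $\tau^\circ_{uv}=\delta(u-v)+\tau_{uv}$, and let
\begin{align*}
\psi_0(w,u)&=\tau(w)\tau(u)\tau_{wu}+\delta(w)\tau(u)\tau^{*2}(u)+\delta(w)\adj(u),\\
\psi(w,u;r,s)&=\tau^\circ_{sw}\tau_{ru}\tau_{wu}
+\iint\bigl(\tau^\circ_{st}\tau_{rz}\tau_{tz}\tau_{tw}\tau_{zu}\tau_{wu}
+\tau^\circ_{sw}\tau_{rz}\tau^\circ_{wt}\tau_{tz}\tau_{zu}\tau_{ut}\bigr)\dd t\dd z,\\
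\psi_{\rm end}(x;r,s)&=\tau_{sx}\tau_{rx}+\iint\tau^\circ_{st}\tau_{rz}\tau_{tz}\tau_{tx}\tau_{zx}\dd t\dd z .
\end{align*}
Then
\begin{equation}\label{eq:in3}
\abs{\Pi(x)}\le(\adj*\tau)(x)^2+\sum_{n\ge1}\int\psi_0(w_0,u_0)
\prod_{j=1}^{n-1}\psi(w_j,u_j;w_{j-1},u_{j-1})\,
\psi_{\rm end}(x;w_{n-1},u_{n-1})\dd\vec w\dd\vec u .
\end{equation}

Each term of \eqref{eq:in3} is described by a graph whose lines carry the functions $\tau$, $\adj$ or
$\delta$. A \emph{ladder} of length $N\ge1$ consists of \emph{pieces} $A_0,\dots,A_N$ and $N$
\emph{links}. The $i$-th link is a pair of lines matching the two right terminals of $A_{i-1}$ with the
two left terminals of $A_i$. One of them is a $\tau$-line, and the other is a $\tau$-line or a
$\delta$-line. The pieces are as follows.
\begin{itemize}
\item The \emph{cap} $A_0$ is either a triangle of $\tau$-lines with two of its vertices as terminals,
or a path of one or two $\adj$-lines with its ends as terminals. One of its vertices is labelled $0$.
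\item Each of $A_1,\dots,A_{N-1}$ is a \emph{rung}. A \emph{plain} rung is a $\tau$-line, whose ends are
both its left and its right terminals. A \emph{triangular} rung is a triangle $tzu$ of $\tau$-lines
together with a $\tau$-line or $\delta$-line $wt$. Its left terminals are $w,z$, and its right terminals
are $w,u$.
\item The \emph{cap} $A_N$ is either a triangle of $\tau$-lines formed by its two terminals and a
vertex labelled $x$, or the single vertex $x$. In the second case $x$ serves as both terminals, and the
last link has no $\delta$-line.
\end{itemize}
A \emph{block} of size $\ell\ge2$ consists of $\ell$ consecutive pieces and the links between them,
and is not the whole ladder. Unless stated otherwise, $\delta$-lines are contracted. A ladder has at
most $8N$ lines, and a block has at most $6\ell$.

Let $X$ be a connected graph with an even function $f_e\ge0$ on each line. For vertices $a\ne b$, let
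$I_X^{ab}(x)$ be the integral of $\prod_ef_e$ over all other vertices, with $a$ placed at $0$ and $b$ at
$x$. The \emph{mass} $\abs X=\int I_X^{ab}$ does not depend on $a,b$, and we set $I_X^{aa}=\abs X\delta$.
For a ladder $H$ we write $I_H=I_H^{0x}$.

The $n$-th term of \eqref{eq:in3} expands into $9\cdot8^{n-1}$ ladders, each of length at least $n$, and
the first term is a ladder of length $1$. Thus
\begin{equation}\label{eq:ladders}
\abs\Pi\le\sum_HI_H,\qquad\text{with at most $2\cdot8^N$ terms of length $N$.}
\end{equation}

Ladders and blocks are $2$-connected and have at least three vertices. Indeed, each pair of left or
right terminals is joined by a path through all vertices of its piece. So the first two pieces lie on
a common cycle, and the vertices added by each further link and piece lie on a path between two
distinct earlier vertices.

\subsection{Spanning trees}

Since $\nu>3$, we can fix an integer $\ell_0\ge2$ such that $\theta=\frac13(1-\ell_0^{-1})$ satisfies
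$\nu\theta>1$.

\begin{lemma}\label{lem:tree}
Let $X$ be one of the graphs below, and assign to its lines numbers $m_e\ge1$, listed in order as
$m_1\ge m_2\ge\cdots$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is obtained from a ladder by contracting all $\adj$-lines and some other lines, and $X$
has at least one line, then it has a spanning tree $T$ with
$\prod_{e\notin T}m_e\ge m_1\prod_{j\ge3}m_j^{1/3}$.
\item If $X$ is a block of size at least $\ell_0$ with its $\adj$-lines contracted, then it has a
spanning tree $T$ with $\prod_{e\notin T}m_e\ge\prod_jm_j^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Go through the lines in the given order, and discard a line whenever this leaves the graph
connected. What remains is a spanning tree $T$. Let $k_j$ be the number of components of $X$ after its
first $j$ lines are deleted. After $j$ stages, the lines kept among the first $j$ are bridges of the
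current graph, so there are $k_j-1$ of them. Thus $L_j=j-k_j+1$ of the first $j$ lines are discarded.
Summation by parts, with $m_{j+1}=1$ for the last $j$, gives
\begin{equation}\label{eq:abel}
\sum_{e\notin T}\log m_e=\sum_jL_j(\log m_j-\log m_{j+1}).
\end{equation}

To bound $k_j$, we form a cubic graph $\bar H$ from the ladder. Leave the $\delta$-lines uncontracted,
contract the $\adj$-lines, and add one line joining the two vertices of degree two, which lie in the
two caps. This graph arises from two vertices joined by three lines, by repeatedly replacing a vertex
with a triangle. That operation preserves $3$-edge-connectivity: a cut that splits the new triangle
either isolates one of its vertices, or can be made smaller by moving one vertex so that it becomes a
cut of the old graph. Hence every non-empty proper set of vertices of $\bar H$ has at least three
boundary lines. We apply this to the preimages in $\bar H$ of the $k_j$ components.

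(i) If $k_j\ge2$, the lines between different components are among the $j$ deleted lines and the added
line. So $3k_j\le2(j+1)$, that is, $L_j\ge(j+1)/3$. This also holds if $k_j=1$. As $L_1$ is an integer,
$L_1\ge1$. Thus $L_j$ is at least the $j$-th partial sum of $1,0,\frac13,\frac13,\dots$, and
\eqref{eq:abel} gives the claim.

(ii) At most four lines of $\bar H$ leave the block, so $3k_j\le2j+4$. For $j\ge\ell_0$, this gives
$L_j\ge(j-1)/3\ge\theta j$. For $j<\ell_0$ we claim that $3k_j\le2j+3$, so that $L_j\ge j/3$. If the block
contains a cap, only three lines leave it, and the claim follows. Otherwise, some rung of the block
contains no deleted line. Following the two sides of the ladder in both directions gives four
edge-disjoint paths from this rung to the outside of the block. Its component therefore has at least
four boundary lines, and $3k_j+1\le2j+4$. So $L_j\ge\theta j$ for all $j$, and we use \eqref{eq:abel}.
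\end{proof}

Fix $Q$ and $K$ as in Proposition~\ref{prop:diagram}. We decompose $\tau=\sum_{m\ge1}\tau^{[m]}$, where
\begin{equation}\label{eq:times}
\tau^{[m]}=\frac{\tau\,Q^{*m}}{G_Q}\le KQ^{*m},\qquad
\norm{\tau^{[m]}}_1\le K,\qquad\norm{\tau^{[m]}}_\infty\lesssim m^{-\nu}.
\end{equation}
A $\tau$-line that carries $\tau^{[m]}$ is said to have \emph{time} $m$. Since $\adj\le KQ$, we give each
$\adj$-line time $1$. If $T$ is a spanning tree of $X$, and $\gamma=(e_1,\dots,e_i)$ is the path from $a$
to $b$ in $T$, then integrating in the displacements along $T$ gives
\begin{equation}\label{eq:treebound}
I_X^{ab}\le\prod_{e\notin T}\norm{f_e}_\infty\prod_{e\in T\setminus\gamma}\norm{f_e}_1\;
(f_{e_1}*\cdots*f_{e_i}).
\end{equation}
We record bounds of this kind with the notation
\[
\norm F_{(s)}=\inf\Bigl\{\sum_{1\le m\le s}b_m:\ b_m\ge0,\ \abs F\le\sum_{1\le m\le s}b_mQ^{*m}\Bigr\}.
\]
This is subadditive in $F$ and non-increasing in $s$. It satisfies
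$\norm{F*F'}_{(s+s')}\le\norm F_{(s)}\norm{F'}_{(s')}$ and $[F]_Q\le s\norm F_{(s)}$.

\begin{lemma}\label{lem:leaf}
Let $X$ be a ladder or block with a fixed time on each line, and let $s$ be at least the sum of the
times. For $a\ne b$, we have $\norm{(I_X^{ab})_{>R}}_{(s)}\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
By $2$-connectedness, there is a path from $a$ to $b$ with $i\ge2$ lines. If $\abs x>R$, one of these
lines has length greater than $R/i$. It therefore suffices to bound $I_X^{ab}$ with $f_e$ replaced by
$(f_e)_{>R/i}$, for each line $e$ of the path. Such a line has an end $v\notin\{a,b\}$. Adding $e$ to a
spanning tree of $X-v$ gives a spanning tree $T$ in which $v$ is a leaf, so $e\in T\setminus\gamma$. Now
\eqref{eq:treebound} contains the factor $\norm{(f_e)_{>R/i}}_1$, which tends to zero.
\end{proof}

\subsection{Bound on blocks}

Using \eqref{eq:times} on every line of a ladder would cost a factor $C^N$, with $C$ depending on $K$.
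We avoid this by treating long blocks as single vertices. For a block $B$, let $I_{B,s}^{ab}$ be
$I_B^{ab}$ with $\sum_{m\le s}\tau^{[m]}$ in place of $\tau$ on each $\tau$-line.

\begin{lemma}\label{lem:block}
Let $B$ be a block of size $\ell\ge\ell_0$, and let $a\ne b$ be vertices of $B$.
\begin{enumerate}[label=(\roman*)]
\item The function $I_B^{ab}$ is bounded, and
$\sup_{s\ge1}\norm{(I_{B,s}^{ab})_{>R}}_{(6\ell s)}\to0$ as $R\to\infty$.
\item We have $\abs B\le C_0\,64^{-\ell}$, with $C_0$ independent of $B$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix the times $m_e$ of the $\tau$-lines. Apply \eqref{eq:treebound} to the tree of
Lemma~\ref{lem:tree}(ii) together with the $\adj$-lines. This bounds the corresponding part of
$I_B^{ab}$ by $C_\ell\prod_em_e^{-\nu\theta}\,Q^{*m}$, where $m\ge1$ is at most the sum of all times. The
coefficients are summable over the times because $\nu\theta>1$. Hence $I_B^{ab}$ is bounded and
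integrable. The limit follows from Lemma~\ref{lem:leaf} and dominated convergence.

(ii) The first $\ell_0$ pieces form one of finitely many blocks, and these have finite mass by the
proof of (i). We integrate out the other pieces from the right. A \emph{step} integrates the vertices
added by one link and the piece to its right, with the earlier vertices fixed.

By \eqref{eq:basic}, a plain rung whose link has no $\delta$-line costs at most $\triangle$. A triangular
rung or cap gives the convolution of $\tau\cdot\tau^{*2}$, whose integral is at most $\triangle$, with
$\tau^{*i}$ for some $i\in\{1,2,3\}$. So it costs at most $2\triangle$. A single-vertex cap costs at most
$2$, and so does a plain rung whose link has a $\delta$-line. Two consecutive steps of this last kind,
attached to terminals at $y$ and $z$, together cost
\[
\iint\tau_{yu}\tau_{zu}\tau_{uv}\tau_{vz}\dd u\dd v\le\tau^{*3}(0)\le\triangle .
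\]
Thus every step costs at most $2$, and any two consecutive rungs cost at most $4\triangle\le64^{-2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:diagram}}

\begin{proof}
Let $H$ be a ladder of length $N$, let $e$ be a $\tau$-line of $H$, and let $s\ge1$ be an integer. Let
$I_{H,e,s}$ be the part of $I_H$ in which $e$ has time $s$ and all other lines have time at most $s$.
Then $I_H\le\sum_{e,s}I_{H,e,s}$. We will show that, with $C$ independent of $H$, $e$ and $s$,
\begin{equation}\label{eq:main}
\norm{I_{H,e,s}}_{(CN^2s)}\le C\,16^{-N}s^{1-\nu}.
\end{equation}

\emph{Step 1: Contraction.}
Let $\ell\ge\ell_0$. Divide the pieces of $H$ into consecutive groups of $\ell$. Set aside the incomplete
last group and the group containing $e$, if these exist. The other groups are blocks
$B_1,\dots,B_q$, with $N/\ell-2\le q\le(N+1)/\ell$. Contract these blocks and any remaining
$\adj$-lines. The resulting graph $H'$ contains $e$ and has at most $2q+14\ell$ lines.

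Fix the times of the lines of $H'$, listed so that $e$ comes first, with $m_1=s$. Let $T'$ be the tree
of Lemma~\ref{lem:tree}(i). Together with the remaining $\adj$-lines and a spanning tree of each block,
it forms a spanning tree $T$ of $H$. The path from $0$ to $x$ in $T$ meets $B_i$ in a subpath, whose ends
we call $a_i,b_i$. If it misses $B_i$, take $a_i=b_i$.

Bound the lines of $H'$ outside $T'$ by their suprema, and keep all lines inside the blocks. In the
displacements along $T$, the integrand is then a product with one factor for each block and one for
each other line of $T$. As in \eqref{eq:treebound}, this part of $I_{H,e,s}$ is at most
\begin{equation}\label{eq:chain}
C_*^{\,q+\ell}\,s^{-\nu}\prod_{j\ge3}m_j^{-\nu/3}\ \times\
Q^{*m}*I_{B_1,s}^{a_1b_1}*\cdots*I_{B_q,s}^{a_qb_q},
\end{equation}
where $0\le m\le8Ns$ and $C_*$ does not depend on $\ell$. Since $0$ and $x$ are distinct vertices of $H$,
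not all factors of the convolution are multiples of $\delta$.

We sum the numerical factor in \eqref{eq:chain} over the times. There are at most $2q+14\ell$ choices
for the line listed second, and at most $s$ choices for its time. Each other time contributes
$\sum_mm^{-\nu/3}<\infty$. The total is at most
\begin{equation}\label{eq:total}
C_1^{\,q+\ell}s^{1-\nu},
\end{equation}
with $C_1$ independent of $\ell$.

\emph{Step 2: The convolution.}
Fix $\ell$ so large that $\eps=C_064^{-\ell}$ satisfies $2C_1\eps\le32^{-\ell}$. There are finitely many
blocks of size $\ell$. By Lemma~\ref{lem:block}(i), we can fix $R\ge1$ such that
$\norm{(I_{B,s}^{ab})_{>R}}_{(6\ell s)}\le\eps$ for all of them, all $a\ne b$ and all $s$. Constants may
now depend on $\ell$ and $R$.

A block with $a_i=b_i$ contributes a scalar at most $\eps$ to \eqref{eq:chain}, by
Lemma~\ref{lem:block}(ii). We split every other block factor at radius $R$ and expand, obtaining at
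most $2^q$ terms. The inner parts are bounded, supported in $\{\abs x\le R\}$, and have integral at most
$\eps$. By \eqref{eq:ball}, the convolution of $i\ge1$ inner parts is therefore at most
\[
C\eps^{i-1}\one_{\{\abs x\le NR\}}\le C'\eps^iN^d\,Q^{*\nn(NR)},
\]
and $\nn(NR)\le CN^2$. Each outer part contributes a factor $\eps$ and adds at most $6\ell s$ to the
number of steps. Hence the convolution in \eqref{eq:chain} has $\norm\cdot_{(CN^2s)}$ at most
$CN^d(2\eps)^q$. With \eqref{eq:total}, this gives
\[
\norm{I_{H,e,s}}_{(CN^2s)}\le CN^d(2C_1\eps)^qs^{1-\nu}\le C'N^d\,32^{-N}s^{1-\nu},
\]
which proves \eqref{eq:main}.

\emph{Step 3: Summation.}
By \eqref{eq:ladders}, there are at most $16N8^N$ pairs $(H,e)$ of length $N$. Summing \eqref{eq:main}
gives $\abs\Pi\le\sum_ma_mQ^{*m}$ with
\[
\sum_{m\ge t}a_m\lesssim\sum_{N\ge1}N2^{-N}\sum_{s\ge t/(CN^2)}s^{1-\nu}\lesssim t^{2-\nu}.
\]
It also gives
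$\sum_{H,e,s}[I_{H,e,s}]_Q\lesssim\sum_{N,s}N^32^{-N}s^{2-\nu}<\infty$. Each $I_{H,e,s}$ is a finite sum
over times, so $[(I_{H,e,s})_{>\rho}]_Q\to0$ as $\rho\to\infty$ by Lemma~\ref{lem:leaf}. Dominated
convergence yields $[\Pi_{>\rho}]_Q\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:error}}\label{sec:error}

We invert a convolution operator in a weighted Banach algebra, a device introduced to the lace
expansion in \cite{BHK18}. Rotational invariance allows Newton's theorem to take the place of a
Taylor expansion.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
\emph{Decay of $J$.}
The $m$-step walk has $(2d)$-th moment $O(m^d)$. For $m\ge2$, split the walk into two halves. One half
has displacement at least $\abs x/2$, and the other has density $O(m^{-d/2})$. With the hypothesis on
$\adj$ for $m=1$, we get
\[
\adj^{*m}(x)\lesssim m^{-d/2}\wedge m^{d/2}\abs x^{-2d}\qquad(m\ge1).
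\]
By Theorem~\ref{thm:comp}, \eqref{eq:am} holds with $Q=\adj$. Summing over dyadic ranges of $m$ gives
\[
\abs{\Pi(x)}\lesssim\sum_{s\in\{1,2,4,\dots\}}\bigl(s^{2-d}\wedge s^2\abs x^{-2d}\bigr)\lesssim\jap x^{4-2d},
\]
and so $\abs J\lesssim\jap x^{4-2d}$.

\emph{Factorisation.}
Since $\tau$ is rotationally invariant, so is $\hat J=\lam\hat\tau/(1+\lam\hat\tau)$. Thus
$\Sigma=\sigma^2\,\mathrm{Id}$, and $\cN=\cN_\Sigma=a_d\sigma^{-2}\abs x^{2-d}$. This function lies in
$L^1+L^2$, with $\hat\cN=2/(\sigma^2\abs k^2)$. By Newton's theorem, the mean of $\cN(x-y)$ over
$\abs y=\rho$ is $a_d\sigma^{-2}(\abs x\vee\rho)^{2-d}$. For rotationally invariant $f\in L^1$, this gives
\begin{equation}\label{eq:newton}
\abs{(\cN*f)(x)-\hat f(0)\cN(x)}\le\cN(x)\norm{f_{>\abs x}}_1 .
\end{equation}
Let $W=\cN-\cN*J-J$. By \eqref{eq:newton}, $\abs W\lesssim\abs x^{2-d}\jap x^{4-d}$. Since $d>6$, $W$
belongs to
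\[
\mathcal A=\{f\in L^1:\ \abs{f(x)}\lesssim\abs x^{6-2d}\text{ a.e.}\},
\]
which is closed under convolution. For $k\ne0$, we have $1+\hat W=(1-\hat J)(1+\hat\cN)>0$, and this
tends to $1$ as $k\to0$. By Wiener's lemma there is a rotationally invariant $V\in L^1$ with
$(\delta+W)*(\delta+V)=\delta$, and $\hat V(0)=0$.

\emph{Decay of $V$.}
Choose a bounded $V_0$ of compact support, so close to $V$ in $L^1$ that
\[
W_1=(\delta+W)*(V-V_0)=-W-V_0-W*V_0
\]
has $\norm{W_1}_1\le\frac12$. Then $W_1\in\mathcal A$, and $\delta+V=(\delta+V_0)*\sum_{n\ge0}W_1^{*n}$. One
of $n$ steps with sum $x$ has length at least $\abs x/n$, so
$\abs{W_1^{*n}(x)}\lesssim n2^{-n}(\abs x/n)^{6-2d}$. Summing over $n$ shows that $V\in\mathcal A$.

\emph{Conclusion.}
From $1+\lam\hat\tau=(1-\hat J)^{-1}=(1+\hat\cN)(1+\hat V)$, we get $\lam\tau=\cN+V+\cN*V$ almost
everywhere. By \eqref{eq:newton} and $\hat V(0)=0$,
\[
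\abs{\lam\tau(x)-\cN(x)}\le\abs{V(x)}+\cN(x)\norm{V_{>\abs x}}_1\lesssim\abs x^{8-2d}
\]
for almost every $\abs x>1$. Finally, $\lam\tau-J-\cN$ is continuous away from the origin and
$\abs J\lesssim\jap x^{4-2d}$, so the bound holds for every $\abs x>1$.
\end{proof}

\end{document}
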